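# The Complexity of Approaching the Feedback Capacity of Finite-State Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of communicating within $\epsilon$ of the feedback capacity of a finite-state channel (FSC), with and without causal state information (CSI) at the encoder. We construct a single indecomposable FSC with rational transition probabilities whose feedback capacity has the same closed form in both scenarios. Codes of length $O(\epsilon^{-2}\log(1/\epsilon))$ approach this capacity. Nevertheless, the encoder of every such code solves a PSPACE-complete problem. Consequently, the channel admits codes of complexity polynomial in $1/\epsilon$ if and only if $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$. We also prove, with no complexity assumption, that a finite-state input policy, such as a graph-based encoder, needs $2^{\epsilon^{-\Omega(1)}}$ memory states to come within $\epsilon$ of this capacity.

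## I. Introduction

Research on FSCs with feedback aims at capacity expressions that can be evaluated and at coding schemes that attain them. Both aims were met by Chen and Berger [1] for channels whose state is determined by the output. Shemuel, Sabag and Permuter [2] met them for Noisy Output is the STate (NOST) channels, with and without CSI. There, a convex program gives an optimal input policy that remembers one output symbol, and coding reduces to multiplexing codes for memoryless channels.

Several methods reach beyond these families. The feedback capacity of a connected unifilar FSC is the value of a dynamic program (DP) with a finite-dimensional state [3]. For many channels, it is attained by an encoder whose memory is a small graph [4], [5]. DPs and graph-based lower bounds are also available for general FSCs with CSI [6]. The general case is singled out as a challenge in [2]. We ask whether every well-behaved FSC has a tractable near-optimal feedback scheme.

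The accepted measure of tractability is the dependence on the gap $\epsilon$ to capacity, with the channel held fixed. Polar codes have complexity polynomial in $1/\epsilon$ on symmetric binary-input memoryless channels [7], and this extends to additive hidden-Markov noise [8].

The known negative results concern the calculation of capacity. The capacity of general FSCs is uncomputable [9], [10], and exact threshold questions for feedback capacity are treated in [11]. Closest to our work, Agarwal [12] showed that approximating the feedback capacity of Markov channels is PSPACE-hard. In that reduction, the hard instance is part of the description of the channel. It therefore leaves open the possibility that each fixed indecomposable channel has efficient feedback codes.

Our main contribution is to exclude this possibility, unless $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$. Our channel forgets its state exponentially fast, its feedback capacity is explicit, and short codes exist for it. The difficulty lies in choosing the inputs, and it persists when the encoder sees the state. Our second contribution is an unconditional exponential lower bound on the memory of near-optimal policies. It applies to graph-based encoders, and to every policy that stores a fixed number of real parameters to precision polynomial in $\epsilon$.

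The obstacle is that a fixed, rapidly mixing channel cannot store a long computation. We store the computation in the *conditional distribution of the inputs given the past outputs*. Each input sequence carries only a short word at a time. Near capacity, the outputs must be almost uniform, and this forces the probabilities of the words to obey linear equations from one time to the next. These equations run an interactive proof.

We use several known tools:

- the protocol of Shamir [13], in Shen's form [14], together with the self-reducibility of its polynomials, as in [15];
- the embedding of weighted automata in stochastic ones [16];
- the principle that good codes have nearly optimal output statistics [17].

Section II defines the problem, and Section III states the results. Section IV constructs the channel. Section V contains the proofs, and Section VI concludes.

## II. Problem Definition

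### A. Notation

Random variables are uppercase, alphabets are calligraphic, and $Y^t=(Y_1,\dots,Y_t)$. Components of the channel input and output are written in lowercase even when random. Logarithms are natural, $h$ is the binary entropy, and $U$ is the uniform distribution on $\mathcal Y$. Constants in $O(\cdot)$ depend only on the channel.

### B. The Communication Setup

An FSC is a kernel $Q(y,s|x,s')$ on finite alphabets. The initial state is fixed and arbitrary. The FSC is *indecomposable* if the effect of the initial state on the law of $S_t$ vanishes uniformly over input sequences [18]. We use the two settings of [2], and allow private randomness at the encoder.

*1) Setting I – No CSI:* $X_t$ depends on $(M,Y^{t-1})$. The capacity is $C_{\rm FB}$.

*2) Setting II – CSI Available at the Encoder:* $X_t$ depends on $(M,S_0^{t-1},Y^{t-1})$. The capacity is $C_{\text{FB-CSI}}$.

Below, $C$ is the capacity of the setting under discussion.

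**Definition 1 (Codes).** An *$\epsilon$-code* has length $N\ge1/\epsilon$, rate at least $C-\epsilon$, and average error probability at most $\epsilon$. The *size* of its encoder is the total size of Boolean circuits that compute $X_1,\dots,X_N$. In particular, the size is at least $N$.

**Definition 2 (Policies).** A *policy* is an encoder in which $M$ is any random variable independent of the channel's randomness. It is *$\epsilon$-optimal* if $N\ge1/\epsilon$ and $I(M;Y^N)\ge N(C-\epsilon)$. It has *$K$ memory states* if $M=(M_1,\dots,M_N)$ has independent components and
$$(X_t,W_t)=F_t(W_{t-1},M_t,S_{t-1},Y_{t-1}),$$
where $W_t$ takes $K$ values. In Setting I, the argument $S_{t-1}$ is absent.

The graph-based input distributions of [5], [6] have this form. Their memory consists of the graph node and the channel state or auxiliary letter, and $M$ collects their random choices.

## III. Main Results

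The three theorems concern one channel $Q^*$, defined in Section IV. The first shows that its information-theoretic behavior is simple.

**Theorem 1 (Feedback Capacity).** *The FSC $Q^*$ is indecomposable, has rational transition probabilities, and satisfies*
$$C_{\rm FB}=C_{\text{FB-CSI}}=C^*\triangleq\log16-h(1/4).$$
*It has $\epsilon$-codes of length $O(\epsilon^{-2}\log(1/\epsilon))$ in Setting I.*

The next theorem is our main result. Recall that deciding quantified Boolean formulas (QBFs) is PSPACE-complete.

**Theorem 2 (Complexity of Coding).** *There are a constant $c$ and a bounded-error randomized algorithm with the following property for all large $n$. Given the encoder of any $n^{-c}$-code for $Q^*$, in either setting, it decides QBFs with $n$ variables and $n$ clauses. Its running time is polynomial in $n$ and in the size of the encoder.*

*Moreover, the following are equivalent:*

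1. *$Q^*$ has $\epsilon$-codes in Setting II with encoders of size polynomial in $1/\epsilon$.*
2. *$Q^*$ has $\epsilon$-codes in Setting I with encoders and decoders of size polynomial in $1/\epsilon$.*
3. $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$.

*If the encoders in 1) can be constructed in time polynomial in $1/\epsilon$, then $\mathrm{PSPACE}=\mathrm{BPP}$.*

The lower bound places no restriction on the decoder. The equivalence also allows unlimited time for designing the code, and shows that the complexity assumption cannot be weakened for this channel.

The last theorem needs no assumption.

**Theorem 3 (Memory of Near-Optimal Policies).** *Let $K(\epsilon)$ be the least number of memory states of an $\epsilon$-optimal policy for $Q^*$, in either setting. There are $c,c'>0$ such that, for all small $\epsilon$,*
$$2^{\epsilon^{-c}}\le K(\epsilon)\le2^{c'/\epsilon}.$$

By comparison, the optimal policies for NOST channels use only the previous output and, in Setting II, the current state [2].

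## IV. The Channel

We first describe an interactive proof and express it as a flow of mass between words. We then define a channel that tests the flow equations.

### A. The Verifier

Let $n=2^\ell$, $m=3n^2$ and $w=4\ell+6$, and let $\mathbb F$ be the field with $2^w=64n^4$ elements. In the $m$ variables $u^+_{ji},u^-_{ji},\xi_{ji}$, where $i,j\in[1:n]$, define
$$
\begin{aligned}
g_0={}&\prod_j\Big(1-\prod_i\big(1-u^+_{ji}\xi_{ji}-u^-_{ji}(1-\xi_{ji})\big)\Big)\\
&\times\prod_{j<n}\prod_i\big(\xi_{ji}\xi_{j+1,i}+(1-\xi_{ji})(1-\xi_{j+1,i})\big).
\end{aligned}
$$
On Boolean points, $u^\pm$ specifies $n$ clauses. The polynomial $g_0$ indicates that all clauses are satisfied and that the copies $\xi_{1i},\dots,\xi_{ni}$ of each variable agree.

Quantify $\xi_{11},\dots,\xi_{1n}$ alternately, followed by existential quantifiers on the other copies. For a polynomial $P$ in a variable $\xi$, use the operators
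$$
\begin{aligned}
\forall&:\ P(0)P(1),\\
\exists&:\ 1-(1-P(0))(1-P(1)),\\
\text{linearization}&:\ (1-\xi)P(0)+\xi P(1).
\end{aligned}
$$
Eliminate the quantifiers from the inside out. Linearize all $m$ variables before each quantifier, and again at the end. This gives polynomials $g_i=O_ig_{i-1}$ for $1\le i\le T$, where $T\le7n^4$. Each has degree at most three in every variable. The last one, $g_T$, is multilinear, and on Boolean points it equals the truth value of the QBF.

View $z\in\mathbb F^m$ as a string of $mw$ bits, and let $\mathrm{ip}(z)$ be the inner product modulo two of its halves. Set
$$G(z)=(g_T(z),\mathrm{ip}(z)).$$

The *verifier* is a nondeterministic Turing machine on $L$ cells. Its *age* $\alpha$ counts its steps. It has access to fair coins numbered $0,1,\dots$. Besides ordinary steps, it can wait until its age reaches the value of a binary register. It can also read the coin whose number $i\le\alpha$ is in that register.

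The first $mw$ coins form the *instance* $z$. The program is as follows.

1. Wait until $\alpha\ge mw$ and guess a *claim* $(b,b')\in\mathbb F\times\{0,1\}$, without reading any coin. At a fixed age $\alpha_0$, every branch is in a *checkpoint* configuration determined by its claim. The next step is an ordinary deterministic step.
2. Check that $b'=\mathrm{ip}(z)$. Let the current point be $z$.
3. For $i=T,\dots,1$, guess a polynomial $P$ of degree at most three in the variable on which $O_i$ acts. Check that $O_iP$ equals $b$ at the current point. Wait for the $w$ coins starting at number $(T-i+1)\Lambda$, which form a *challenge*. Assign the challenge to that variable, and replace $b$ by the value of $P$ there.
4. Accept if $g_0$ equals $b$ at the current point.

After a failed check, there is no legal step.

The current point is not stored, since each coordinate can be reread from the coins. Thus the program uses $O(\ell)$ space. Choose $\Lambda=2^{O(\ell)}$ so that each $P$ is fixed at an age at least $\Lambda/2$ below the first coin number of its challenge.

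Next choose constants $\kappa$ and $\ell_0$ such that the following holds for $L=\kappa\ell$ and $\ell\ge\ell_0$: the program fits in $L$ cells, it stops before age $2^L-1$, and $\Lambda/2>L$. Call these lengths $L$ *active*.

**Lemma 1.** *There are honest guesses, depending only on coins numbered at most the current age, that claim $G(z)$ and always lead to acceptance.*

*From a checkpoint with a wrong claim, the acceptance probability given coins $0,\dots,\alpha_0+L$ is at most $1/2$. This holds even if a guess at age $\alpha$ may depend on all coins up to number $\alpha+L$.*

*Proof.* The honest $P$ is the restriction of $g_{i-1}$ to the relevant variable.

A wrong $b'$ is rejected in Step 2. If $b$ is wrong at the start of a round and $P$ passes the check, then $P$ differs from the honest polynomial. The two agree on at most three points, and the challenge is unseen when $P$ is fixed. Hence a wrong $b$ ever becomes correct with probability at most $3T/|\mathbb F|<1/2$. ∎

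### B. The Flow Equations

A *place* is a word over a fixed alphabet $\Gamma$, which is disjoint from $\{0,1\}$. There are three kinds of places:

- a *seed* $\star^L$, for each $L\ge1$;
- a *particle*, which is a verifier configuration together with its age in binary;
- a *token* $(j,\chi)$, where $0\le j<2^L$ and $\chi\in\{0,1\}$.

Particles and tokens are words of active length $L$.

Put $\theta=2^{-6}$. A *transition* $\tau$ consumes $\mathrm{in}_\tau(\pi)$ units of each place $\pi$ and produces $\mathrm{out}_\tau(\pi)$ units. The transitions of length $L$ are the following.

- *Growth*, for $L\ge2$. It consumes $\star^{L-1}$ and produces $\theta$ units of $\star^L$. If $L$ is active, it also produces $\theta$ units of the initial particle.
- *A verifier step*. It consumes a particle and produces a legal successor. A step at age $\alpha$ that reads the value $\chi$ for coin $i$ also consumes the token $(\alpha-i,\chi)$. An accepting particle is consumed with nothing produced.
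- *A token operation*. It creates $(0,\chi)$, turns $(j,\chi)$ into $(j+1,\chi)$, or discards a token.

Write a transition as a word of length $L$, with its places on parallel tracks and their last letters marked. Each letter also records the kind of transition. These words form a regular language, because a finite automaton can check a machine step, a binary addition and a comparison on parallel tracks.

Transitions occur in *generations* $e=1,2,\dots$, in the presence of bits $\omega_0,\omega_1,\dots$. A token creation of length $L$ is *admissible* in generation $e$ if $\chi=\omega_{e-L}$. All other transitions are always admissible.

For a run whose initial particle is produced in generation $e_0$, coin $i$ is $\omega_{e_0-L+i}$. This is the bit carried by the token that the run consumes when it reads coin $i$.

Fix a rational $\delta\in(0,1/4]$ such that
$$\sum_{L\ge2}(2L+4)\,2^{2L+4}\,8^L\,\delta\,\theta^{L-2}\le\tfrac12.\tag{1}$$
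The *flow equations* for nonnegative masses $f_e(\tau)$ are
$$\sum_\tau f_e(\tau)\,\mathrm{out}_\tau(\pi)+\delta\,\mathbb 1\{\pi=\star\}=\sum_\tau f_{e+1}(\tau)\,\mathrm{in}_\tau(\pi),\qquad e\ge1.\tag{2}$$

**Lemma 2.** *Equations (2) have a solution supported on admissible transitions with the following properties. The mass $f_e(\tau)$ vanishes for $e<|\tau|$ and depends only on $\omega_0,\dots,\omega_{e-|\tau|}$. Moreover,*
$$\sum_{|\tau|=L}f_e(\tau)\le8^L\delta\theta^{L-2}.$$

*Proof.* In every generation $e\ge L$, give growth of length $L$ the mass $\delta\theta^{L-2}$. This balances the seeds.

For active $L$, each such generation starts a run of mass $\lambda_L=\delta\theta^{L-1}$. Let the run follow the honest guesses. At most $2^L$ runs coexist.

In each such generation, also create the admissible token with mass $4^L\lambda_L$. Advance its unconsumed part until $j=2^L-1$, and then discard it. This supply suffices, because reads consume at most $2^L\lambda_L$ per generation during at most $2^L$ generations.

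The total mass per generation is at most $\lambda_L\big(\theta^{-1}+2^L+(2^L+1)4^L\big)$, which gives the bound. ∎

### C. The Control Symbols

Each output will contain a symbol $c_t\in\Gamma\cup\{0,1\}$, a coin $\omega_t$, and two test bits $p_t,q_t\in\{\pm1\}$. Write
$$\varphi_t=1+p_t/2\in\{1/2,\,3/2\}.$$

Each input will contain a *control symbol* $a_t$. A legal control sequence consists of idle symbols, called *plus* and *minus*, and of *threads*. A thread has four phases.

1. *Write.* At times $t_0=e-L+1,\dots,e$, it spells a transition $\tau$ of length $L$ that is admissible in generation $e$. The first letter is flagged as a *birth*, and the last letter is also flagged.
2. *Wait.* If $(c_e,c_{e+1})=(0,1)$, it becomes a *consumer*, and we put $t_1=e+1$. If $(c_{e+1},c_{e+2})=(0,1)$, it becomes a *producer*, and we put $t_1=e+2$. These cases are exclusive. If neither occurs, the thread ends with time $e+2$.
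3. *Replay.* It spells a transition $\tau'$, sending the $j$th letter at time $t_1+1+j$.
4. *Check.* It ends with one check symbol.

A thread with $\tau'=\tau$ lasts at most $2L+4$ steps.

Each control symbol carries two biases. The first is $\beta_1=-1/2$ for minus and $\beta_1=1/2$ for every other symbol. The second, $\beta_2$, is zero except in the following two situations.

At the $j$th replay letter, if $c_{t_1+1}\cdots c_{t_1+j}$ is a place $\pi$, then
$$
4\beta_2=\begin{cases}
\mathrm{out}_{\tau'}(\pi)/\varphi_{t_0}&\text{for a producer},\\
-\mathrm{in}_{\tau'}(\pi)/\varphi_{t_0}&\text{for a consumer replaying growth},\\
-\mathrm{in}_{\tau'}(\pi)&\text{for any other consumer}.
\end{cases}\tag{3}
$$
This value is determined by the first $j$ letters of $\tau'$.

At a minus symbol with $(c_{t-3},c_{t-2},c_{t-1})=(0,1,\star)$,
$$4\beta_2=2\delta\,\varphi_{t-3}\varphi_{t-2}\varphi_{t-1}.\tag{4}$$
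In all cases, $|\beta_2|\le1/2$.

A finite automaton can check these rules and compute the biases. Include in $a_t$ the state of this automaton and a copy of $(c_{t-1},\omega_{t-1},p_{t-1})$. The biases are then functions of $a_t$. Time $t$ is *consistent* if the copy is correct and the step from $a_{t-1}$ to $a_t$ is legal.

The automaton cannot check that $\tau'=\tau$. That task is left to the hidden part of the channel state.

### D. The Channel Law

*The hidden state.* Number the letters of transition words $1,\dots,B-1$. Consider two integer registers $R_1,R_2$, both reset to zero at a birth. Writing a letter $i$ replaces $R_1$ by $BR_1+i$, and replaying a letter acts in the same way on $R_2$. At the check, $R_1=R_2$ if and only if $\tau'=\tau$.

Apart from the reset, each control symbol $a$ acts on the vector
$$(1,R_1,R_2,R_1^2,R_1R_2,R_2^2)$$
by an integer matrix $A_a$. Let $K_0$ bound all absolute column sums of these matrices.

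The hidden state $H$ is either *null* or a pair $(i,\pm)$ with $i\in[1:6]$. Define a kernel $T'_a$ as follows.

- From $(i,\pm)$, move to index $j$ with probability $|A_a(j,i)|/K_0$, and multiply the sign by that of $A_a(j,i)$. With the remaining probability, move to null.
- Null stays null.
- As exceptions, a birth first overwrites any state by $(1,+)$, and a check sends every state to null.

The actual kernel $T_a$ applies $T'_a$ with probability $1/8$ and moves to null otherwise.

The *readout* of $(i,\pm)$ is its sign times the $i$th entry of $(0,0,0,\frac12,-1,\frac12)$. The readout of null is zero. Put $\vartheta=1/(8K_0)$. After $j$ symbols counted from the last birth, with no check among them, the signed probabilities of the six indices equal $\vartheta^j$ times the register vector. Hence the mean readout is
$$\tfrac12\vartheta^j(R_1-R_2)^2\ge0.\tag{5}$$

*Inputs and outputs.* Choose an integer $J$ such that every number
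$$k_a(p,q)=J(1+\beta_1p+\beta_2q)/4$$
is an integer. The input is $x=(a,r,d,\gamma)$, where $r\in\mathbb Z_J$, $d\in\{0,1\}$ and $\gamma\in\{\pm1\}$. The state after time $t$ is
$$S_t=(a_t,c_t,\omega_t,p_t,H_t).$$

Given $(X_t,S_{t-1})$, the channel draws $H_t$ from $T_{a_t}$. Independently, it draws four mutually independent output components.

1. The pair $(c_t,\omega_t)$ is uniform.
2. The triple $(p_t,q_t,r'_t)\in\{\pm1\}^2\times\mathbb Z_J$ is uniform on the $J$ triples with $(r'-r)\bmod J<k_a(p,q)$. Thus $p_t$ and $q_t$ have means $\beta_1$ and $\beta_2$.
3. A vector $v_t$ of signs, indexed by all triples $(a,r,d)$, is uniform subject to $v_t[a,r,d]=\gamma$.
4. A bit $d'_t$ equals $d$ flipped with probability $1/4+\eta\sigma_t$, where $\eta=2^{-9}$.

Here $\sigma_t=1$ if time $t$ is inconsistent. At a consistent check, $\sigma_t$ is the readout of $H_{t-1}$. Otherwise, $\sigma_t=0$.

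This defines $Q^*$. Its probabilities are rational. For every input, the next-state laws from any two states overlap in mass at least $7/8$. Hence $Q^*$ is indecomposable.

## V. Proofs

We begin with a bound on the loss of an arbitrary policy, whose proof is in the Appendix. Section V-A then proves Theorem 1. Sections V-B and V-C show that near-optimal policies run the verifier, and Sections V-D and V-E prove Theorems 2 and 3.

Let $\hat X_t$ be a most likely value of $X_t$ given $(M,Y^{t-1})$, and let $\hat a_t$ be its control symbol. Put
$$\mu_t=\Pr(X_t\ne\hat X_t).$$
Let $\nu_t$ be the law obtained by applying $T_{\hat a_1},\dots,T_{\hat a_t}$ to null. Let $\hat\sigma_t$ be the mean of $\sigma_t$ computed with the control symbols $\hat a_{t-1},\hat a_t$ and with $H_{t-1}\sim\nu_{t-1}$. The choice of $\hat a_0$ is arbitrary. By (5), $\hat\sigma_t\ge0$.

**Lemma 3.** *For every policy in Setting II, the nonnegative numbers*
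$$\zeta_t=\mathbb E\,D(P_{Y_t|Y^{t-1}}\|U)+\frac{\mu_t}{16}+\frac\eta2\,\mathbb E\hat\sigma_t$$
*satisfy*
$$\sum_{t=1}^N\zeta_t\le NC^*-I(M;Y^N)+1.$$

### A. Proof of Theorem 1

*1) Proof of Converse:* Lemma 3 and Fano's inequality give $C_{\rm FB}\le C_{\text{FB-CSI}}\le C^*$.

*2) Proof of Achievability:* Let $Q_0(y|x)$ be the output kernel with $\sigma_t=0$. We first construct a Setting I policy whose output under $Q_0$ is exactly i.i.d. uniform.

Choose $(r,d,\gamma)$ uniformly and afresh at each time. Given the control symbol, the output then has density
$$1+\beta_1p+\beta_2q\tag{6}$$
with respect to $U$.

The encoder behaves as though it had been idle before time one, with $\omega_0=0$ and $c_t=\star$ for $t\le1$. This can make times one and two inconsistent, but no later time. It always replays the word it wrote.

Let $F_t$ be the probability, given $Y^{t-1}$, that no earlier thread continues at time $t$. In that event, the encoder acts as follows, with $f$ taken from Lemma 2.

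- It starts to write $\tau$, where $|\tau|\le N$, with probability $f_{t+|\tau|-1}(\tau)/F_t$.
- It sends minus with probability $1/(2F_t)$.
- It sends plus otherwise.

Assume inductively that $Y^{t-1}$ is uniform. By (6), an ongoing thread for $\tau$, born at $t_0$ and belonging to generation $e$, has posterior probability
$$f_e(\tau)\prod_{i=t_0}^{t-1}\big(1+\beta_1(a_i)p_i+\beta_2(a_i)q_i\big).\tag{7}$$
Each factor is at most two. By Lemma 2 and (1), ongoing and newly born threads have total probability at most $1/2$. The rule above is therefore valid. Minus has posterior probability $1/2$, so $\mathbb E[\beta_1|Y^{t-1}]=0$.

The bias $\beta_2$ can be nonzero only if $c_{e+1}\cdots c_{t-1}=01\pi$ for some $e\ge1$ and some place $\pi$. These are unique, and $t=e+3+|\pi|$. The threads that contribute are producers of generation $e$ and consumers of generation $e+1$. None has had a nonzero $\beta_2$ earlier, so all their factors in (7) equal $\varphi_i$.

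Ordinary consumers were born at time $e+2-|\pi|$. Producers and growth consumers were born one step earlier, and (3) cancels their extra factor. Including (4), we obtain
$$
4\,\mathbb E[\beta_2|Y^{t-1}]=\Big(\prod_{i=e+2-|\pi|}^{t-1}\varphi_i\Big)\Big(\sum_\tau f_e(\tau)\,\mathrm{out}_\tau(\pi)+\delta\,\mathbb 1\{\pi=\star\}-\sum_\tau f_{e+1}(\tau)\,\mathrm{in}_\tau(\pi)\Big).
$$
This is zero by (2). Transitions longer than $N$ do not occur in these generations. By (6), $Y_t$ is uniform given the past, which completes the induction.

Let $\mathsf s$ collect the random choices of this policy, and define the decoding metric
$$\Pi(\mathsf s,y^N)=\prod_{t=1}^N\frac{Q_0\big(y_t|x_t(\mathsf s,y^{t-1})\big)}{U(y_t)}.$$
We have shown that $\mathbb E_{\mathsf s}\Pi(\mathsf s,y^N)=1$ for every $y^N$.

Now run the policy on $Q^*$. Between a birth and its check, the outputs do not depend on $H$. At the check, the mean readout is zero by (5). Hence the flips from time three on are i.i.d. Bernoulli$(1/4)$.

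Each factor of $\Pi(\mathsf s,Y^N)$ equals $4$ if there is a flip and $12$ otherwise. Thus, apart from two bounded terms, $\log\Pi$ is a sum of bounded i.i.d. terms with mean $C^*$.

Assign pairwise independent copies of $\mathsf s$ to $\lceil e^{N(C^*-\epsilon)}\rceil$ messages. Decode to the unique message with $\log\Pi\ge N(C^*-\epsilon/2)$. Hoeffding's inequality applies to the transmitted message, and Markov's inequality applies to each of the others. The error probability is $O(e^{-\Omega(N\epsilon^2)})$, which proves the theorem. ∎

### B. Near-Optimal Policies Obey the Flow Equations

For an arbitrary policy, define the weighted indicator
$$Z_e(\tau)=\frac{\mathbb 1\{\text{the inputs write the admissible transition }\tau,\text{ ending at time }e\}}{\prod_{i=e-|\tau|+1}^{e-1}\varphi_i}.$$
For $|\tau|\le L+1$, its nonzero values lie in $[2^{-L},2^L]$.

Fix an active $L$ and a generation $e_0$. A *potential* is a family of functions $V_e(\pi)\in[-1,1]$ of $\omega_{e_0-L},\dots,\omega_e$. They must vanish unless $|\pi|\le L$ and $e_0-L<e<e_0+2^L$. The *increment* of a transition is
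$$\Delta_e(\tau)=\sum_\pi\mathrm{out}_\tau(\pi)\,\mathbb E[V_e(\pi)|\omega^{e-1}]-\sum_\pi\mathrm{in}_\tau(\pi)\,V_{e-1}(\pi).$$

**Lemma 4.** *For every $c_0$ there is a $c_1$ such that the following holds for all large active $L$ and all $\epsilon\le2^{-c_1L}$. Let $e_0$ be drawn uniformly from an explicit arithmetic progression that depends only on $N,L,c_0$. Then every $\epsilon$-optimal policy and every choice of potentials satisfy*
$$\Big|\,\mathbb E\Big[\sum_{e,\tau}Z_e(\tau)\Delta_e(\tau)+\delta\sum_eV_e(\star)\Big]\Big|\le2^{-c_0L}.\tag{8}$$

*Proof.* Let $k\ge2L+4$, to be chosen below. Divide time into windows of length $N_0=2^L+8k$, discarding any remainder. Fix a window, let $e_0$ lie $4k$ steps after its start, and let $\zeta$ be the sum of $\zeta_t$ over it.

By Pinsker's inequality, the outputs in the window are within $\sqrt\zeta$ of i.i.d. uniform in total variation. Also, for $t$ in the window and any function $\Psi$ of $Y^{t-1}$,
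$$|\mathbb E[\Psi\,\beta_i(a_t)]|\le\|\Psi\|_\infty\sqrt{2\zeta},\qquad i=1,2.\tag{9}$$
This holds because the two expectations equal $\mathbb E[\Psi p_t]$ and $\mathbb E[\Psi q_t]$.

*Step 1: Threads are short and faithful.* Call the window *bad* if one of the following occurs in it.

(a) Some $X_t$ differs from $\hat X_t$.

(b) Some time after the first is inconsistent.

(c) There are $k$ consecutive non-idle symbols.

(d) A thread of duration at most $k$, contained in the window, has $\tau'\ne\tau$.

Event (a) has probability at most $16\zeta$. Outside (a), event (b) forces some $\hat\sigma_t$ to equal one. Outside (a) and (b), event (d) forces some $\hat\sigma_t\ge\vartheta^k/2$, by (5). These three events therefore have total probability at most $2^{O(k)}\zeta$.

For (c), fix an interval of $k$ times. Under the uniform law, at least $5k/8$ of its bits $p_t$ are positive with probability at most $e^{-k/32}$. On the other hand, a non-idle symbol makes $p_t$ positive with conditional probability $3/4$. By the Azuma–Hoeffding inequality, the probability that all $k$ symbols are non-idle and fewer than $5k/8$ bits are positive is at most $e^{-k/32}$. Hence (c) has probability at most $N_0(2e^{-k/32}+\sqrt\zeta)$.

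Combining these bounds gives
$$\rho\triangleq\Pr(\text{bad})+\sqrt\zeta\le O(2^Le^{-k/64})+2^{O(k)}\sqrt\zeta.\tag{10}$$

*Step 2: One flow equation.* Fix $(e,\pi)$ in the range of the potential, and put $t=e+3+|\pi|$. Let $E$ be the event $c_{e+1}\cdots c_{t-1}=01\pi$. Its probability is at least $2^{-O(L)}$. Apply (9) with
$$\Psi=\frac{V_e(\pi)\,\mathbb 1_E}{\prod_{i=e+2-|\pi|}^{e}\varphi_i}.$$

If the window is not bad, the relevant threads lie inside it and replay what they wrote. Then (3) and (4) give
$$
\begin{aligned}
4\Psi\beta_2(a_t)=V_e(\pi)\,\mathbb 1_E\Big[&\sum_\tau\frac{Z_e(\tau)}{\varphi_e}\,\mathrm{out}_\tau(\pi)-\sum_\tau Z_{e+1}(\tau)\,\mathrm{in}_\tau(\pi)\\
&+\mathbb 1\{\pi=\star\}\,\delta\,\varphi_{t-3}\varphi_{t-2}\varphi_{t-1}\big(1-2\beta_1(a_t)\big)\Big].
\end{aligned}
$$
Both sides are always bounded by $2^{O(L)}$. We take expectations, using three facts.

- The event $E$ is independent of $(Y^e,X^{e+1})$. It is therefore independent of the first two sums and of $V_e(\pi)$, jointly.
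- If $Z_e(\tau)\ne0$, then $\beta_1(a_e)=1/2$. The conditional mean of $1/\varphi_e$, given the past, $X_e$ and $\omega_e$, is then $\frac34\cdot\frac23+\frac14\cdot2=1$.
- In the last term, the part containing $\beta_1$ contributes $O(\sqrt\zeta)$ by (9). In the other part, each $\varphi$ can be replaced by its uniform mean, which is one, at a cost of $O(\sqrt\zeta)$.

After division by $\Pr(E)$, this yields
$$\Big|\,\mathbb E\,V_e(\pi)\Big[\sum_\tau Z_e(\tau)\,\mathrm{out}_\tau(\pi)+\delta\,\mathbb 1\{\pi=\star\}-\sum_\tau Z_{e+1}(\tau)\,\mathrm{in}_\tau(\pi)\Big]\Big|\le2^{O(L)}\rho.$$

*Step 3: Summation.* Sum over the $2^{O(L)}$ pairs $(e,\pi)$. The coin $\omega_e$ is independent of $(Z_e,\omega^{e-1})$. Hence, for this window, the left side of (8) is at most $2^{O(L)}\rho$. The constant in this exponent does not depend on $k$.

Now choose the window uniformly. Lemma 3 gives $\sum_t\zeta_t\le2N\epsilon$, so $\mathbb E\zeta\le4N_0\epsilon$ whenever $N\ge N_0$. In (10), first take $k$ to be a sufficiently large multiple of $L$. Then take $c_1$ sufficiently large, which also ensures $N\ge1/\epsilon\ge N_0$. This proves (8). ∎

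### C. Near-Optimal Policies Compute $G$

Consider the run of length $L$ that starts in generation $e_0$. Its instance is
$$z=(\omega_{e_0-L},\dots,\omega_{e_0-L+mw-1}),$$
which is uniform and independent of $e_0$.

We say that the policy *makes a claim* if, in generation $e_*=e_0+\alpha_0+1$, it writes a transition of length $L$ that consumes a checkpoint. The claim can be read from the channel inputs. It is *wrong* if it differs from $G(z)$.

Put
$$\lambda=2^{-L}\delta\theta^{L-1},\qquad \rho'=2^{L+1-c_0L}.$$

**Lemma 5.** *Under the conditions of Lemma 4, every set $\mathcal Z\subseteq\mathbb F^m$ satisfies*
$$\Pr(\text{claim},\,z\in\mathcal Z)\ge\lambda\Pr(z\in\mathcal Z)-\rho'.\tag{11}$$
*Moreover,*
$$\Pr(\text{wrong claim})\le\rho'.\tag{12}$$

*Proof of (11).* Let $P_e=\Pr(z\in\mathcal Z|\omega^e)$, which is a martingale. Define a potential with the following values, and zero elsewhere.

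- In generation $e=e_0-L+j$, where $1\le j<L$, the seed $\star^j$ has value $\theta^{L-j}P_e$.
- In generation $e=e_0+\alpha$, where $0\le\alpha\le\alpha_0$, each particle of length $L$ reachable from the initial one in $\alpha$ steps has value $P_e$.

A growth transition that consumes one of these seeds has increment zero. So does a verifier step between two of these particles. The only negative increments occur on leaving a checkpoint in generation $e_*$, and they equal $-\mathbb 1\{z\in\mathcal Z\}$.

The source term in (8) has mean $\delta\theta^{L-1}\Pr(z\in\mathcal Z)$. Since $Z_{e_*}\le2^L$, inequality (11) follows.

*Proof of (12).* Define a second potential on places of length $L$, for $e_0\le e<e_0+2^L$.

- A particle of age $e-e_0>\alpha_0$ has as its value the least probability of failing to accept from it, given $\omega^e$. Here reads return the true coins, and a step in generation $e'+1$ may depend on $\omega^{e'}$.
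- A token $(j,\chi)$ has value $-1$ if $j\le e-e_0$ and $\chi\ne\omega_{e-L-j}$. Call such a token *false*.

All other values are zero. We check that every admissible transition has a nonnegative increment.

For an ordinary verifier step or a truthful read, this follows from the definition of the least failure probability. An untruthful read by a particle of positive value consumes a false token. The total value consumed is then at most zero, while the value produced is nonnegative. The same comparison covers steps of particles of value zero, and growth.

Admissible creation never produces a false token. Advancing a token preserves its value, except at the end of the range, where the value becomes zero. Discarding a token cannot lower the total.

By Lemma 1, leaving a checkpoint with a wrong claim in generation $e_*$ has increment at least $1/2$. Such a transition has weight at least $2^{-L}$, and the source term is zero. Hence (8) gives (12). ∎

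### D. Proof of Theorem 2

*1) The Reduction:* Pad the formula so that its quantifiers alternate and $n=2^\ell$. Take $L=\kappa\ell$, so that $2^{O(L)}=n^{O(1)}$. By Fano's inequality and $C^*<2.22$, an $\epsilon$-code is a $4\epsilon$-optimal policy.

Choose $c_0$ so that
$$\rho'\le\frac{\lambda}{100(m+1)}\tag{13}$$
for all large $L$. Lemma 5 then applies to every $n^{-c}$-code, for a sufficiently large constant $c$.

Apply (11) to the set of $z$ with $\Pr(\text{claim}|z)<\lambda/2$. This shows that the set has density at most $2\rho'/\lambda$. By (12), the set with $\Pr(\text{wrong claim}|z)>\lambda/8$ has density at most $8\rho'/\lambda$. Call all other instances *good*. By (13), the instances that are not good have density at most $1/(10(m+1))$.

Given $z$, draw $e_0$ and a uniform message. Simulate the encoder together with the channel, including its state, but set the $mw$ coins of the instance to $z$. Each coin is fair and independent of the past and of the other randomness at its time. The simulation therefore has the conditional law given $z$.

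For good $z$, the simulation yields the claim $G(z)$ with probability at least $3\lambda/8$. It yields a wrong claim with probability at most $\lambda/8$. The most frequent claim in polynomially many simulations is therefore $G(z)$, except with probability $2^{-n}$.

Let $z_0$ encode the formula. Draw $z_1$ uniformly from $\mathbb F^m$, and consider the points $z_0+sz_1$ for $m+1$ distinct nonzero $s\in\mathbb F$. Each point is uniform, so all are good with probability at least $0.9$. Evaluate $g_T$ at these points by simulation. Since $g_T$ has total degree at most $m$, interpolation gives $g_T(z_0)$, the truth value of the formula.

This proves the first assertion and the assertion about BPP. Amplifying the success probability and fixing the random bits proves 1) $\Rightarrow$ 3).

*2) The Converse Implications:* The implication 2) $\Rightarrow$ 1) is immediate.

For 3) $\Rightarrow$ 2), use the code of Section V-A. Its policy involves lengths at most $N$ and runs of age at most $N$. Only polynomially many transitions have positive mass. A run makes guesses only after age $mw$, so it needs the polynomials $g_i$ only for $n\le N$. These can be evaluated recursively in polynomial space. Thus the probabilities of the policy are rationals of polynomial length that can be computed in space polynomial in $N$.

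Sample each step from polynomially many fair bits, to within $2^{-5N}$ in total variation and without enlarging its support. Since $\Pi\le16^N$, we still have $\mathbb E_{\mathsf s}\Pi\le2$, and the error analysis goes through.

Generate the pairwise independent strings $\mathsf s$ by a random affine map over $\mathbb F_2$, and fix a good map. Given this map, both the encoder and the decoder's search over messages run in polynomial space. Under 3), they have polynomial-size circuits. ∎

### E. Proof of Theorem 3

*1) Lower Bound:* Choose $c_0$ as in (13). Given $\epsilon$, take the largest $\ell$ with $\epsilon\le2^{-c_1\kappa\ell}$. Then
$$n=2^\ell\ge\tfrac12\,\epsilon^{-1/(c_1\kappa)}.$$
Let $b'$ be the last bit of the claim. Lemma 5 gives
$$\mathbb E\big[\mathbb 1\{\text{claim}\}(-1)^{b'+\mathrm{ip}(z)}\big]\ge\lambda-3\rho'\ge\lambda/2.\tag{14}$$
Fix a value of $e_0$ for which (14) holds.

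Write $z=(z',z'')$ for the two halves, and let $t$ be the time of the last coin of $z'$. The claim is written after time $t$. Given $\Sigma=(W_t,S_t,Y_t)$ and $z''$, the later inputs are independent of $z'$. Also, $z''$ is independent of $(\Sigma,z')$. Hence
$$\mathbb E\big[\mathbb 1\{\text{claim}\}(-1)^{b'}\,\big|\,z\big]=\sum_s\Pr(\Sigma=s|z')\,F_s(z'')$$
for some functions with $|F_s|\le1$.

The matrix $\big((-1)^{\mathrm{ip}(z',z'')}\big)$ has order $2^{mw/2}$ and orthogonal rows. By the Cauchy–Schwarz inequality, each summand therefore has correlation at most $2^{-mw/4}$ with $(-1)^{\mathrm{ip}(z)}$. This is Lindsey's lemma [19]. Thus (14) implies
$$K\,|\mathcal S|\,|\mathcal Y|\,2^{-mw/4}\ge\lambda/2.$$
Since $mw/4\ge n^2$ and $\lambda\ge n^{-O(1)}$, we obtain $K\ge2^n$ for large $n$.

*2) Upper Bound:* Use the policy of Section V-A with $M=\mathsf s$. Since $\mathbb E_{\mathsf s}\Pi=1$, the variational bound for mutual information gives
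$$I(M;Y^N)\ge\mathbb E\log\Pi\ge NC^*-O(1).$$
A length $N=O(1/\epsilon)$ therefore suffices. The policy remembers only its past outputs and its current thread, which requires $2^{O(N)}$ states. ∎

## VI. Conclusions and Further Work

A fixed indecomposable FSC can have an explicit feedback capacity and short capacity-approaching codes, while encoding near capacity is PSPACE-hard. Its near-optimal policies need $2^{\epsilon^{-\Omega(1)}}$ memory states, with or without CSI. Thus the simple policies available for NOST channels have no counterpart for general FSCs, and knowing the capacity in closed form does not provide one.

The channel is purpose-built, and its alphabets, though fixed, are large. We have not optimized the exponent $c$ in Theorem 3, and it is open whether it can approach one. The proof also uses noiselessly observed coins. It would be interesting to know whether the same hardness is possible when every transition probability is positive, and which structural conditions on a hidden state permit efficient feedback coding.

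## Appendix: Proof of Lemma 3

Write $\mathcal C_t=(M,Y^{t-1})$. The chain rule gives
$$I(M;Y^N)=\sum_t\mathbb E\,D(P_{Y_t|\mathcal C_t}\|U)-\sum_t\mathbb E\,D(P_{Y_t|Y^{t-1}}\|U).\tag{15}$$

*Step 1: A one-step bound.* Let $Y'_t$ be the output without $d'_t$. Its law depends only on $X_t$, and has divergence $\log8$ from uniform for every input. Put $\bar\sigma_t=\mathbb E[\sigma_t|\mathcal C_t,X_t]$. Conditioning the entropy of $d'_t$ also on $X_t$ gives
$$\mathbb E\,D(P_{Y_t|\mathcal C_t}\|U)\le\log8-I(X_t;Y'_t|\mathcal C_t)+\log2-\mathbb E\,h(\tfrac14+\eta\bar\sigma_t).$$

Distinct inputs give laws of $v_t$ at total variation distance at least $1/2$. Let $\tilde X_t$ be a conditionally independent copy of $X_t$ given $\mathcal C_t$. Pinsker's inequality and the triangle inequality yield
$$I(X_t;Y'_t|\mathcal C_t)\ge\tfrac18\Pr(X_t\ne\tilde X_t)\ge\mu_t/8.$$

On $[1/4-\eta,1/4+\eta]$, the derivative of $h$ lies in $[1/2,2]$. Since $\hat\sigma_t\ge0$, we conclude that
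$$\mathbb E\,D(P_{Y_t|\mathcal C_t}\|U)\le C^*-\frac{\mu_t}8-\frac\eta2\,\mathbb E\hat\sigma_t+2\eta\,\mathbb E|\bar\sigma_t-\hat\sigma_t|.\tag{16}$$

*Step 2: The effect of CSI.* Let $\psi_t$ be the $L_1$ distance between the law of $(M,Y^t,H_t)$ and the law obtained by redrawing $H_t$ from $\nu_t$. We have $\psi_0\le2$. Set $\mu_0=1$ and
$$\Xi_t=\psi_{t-1}+2\mu_{t-1}+2\mu_t.$$

Define a *hybrid* law of $(\mathcal C_t,S_{t-1},X_t)$ as follows. Keep the law of $\mathcal C_t$, replace $a_{t-1}$ and $X_t$ by $\hat a_{t-1}$ and $\hat X_t$, and draw $H_{t-1}$ from $\nu_{t-1}$. The hybrid law is within $\Xi_t$ of the true law in $L_1$.

Under the hybrid law, $\sigma_t-\hat\sigma_t$ has conditional mean zero given $(\mathcal C_t,X_t)$. Its absolute value is always at most two. Therefore,
$$\mathbb E|\bar\sigma_t-\hat\sigma_t|\le2\Xi_t.\tag{17}$$

Now pass both laws through one channel use, with $T'$ in place of $T$. Under the hybrid law, the new hidden state has conditional law $\nu_{t-1}T'_{\hat a_t}$ given $(M,Y^t)$. Indeed, $Y_t$ can depend on $H_{t-1}$ only at a check, and a check sends every state to null.

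The two resulting joint laws are within $\Xi_t$ of each other, and so are their $(M,Y^t)$-marginals. Hence redrawing the new hidden state from $\nu_{t-1}T'_{\hat a_t}$ changes the non-hybrid law by at most $2\Xi_t$.

The actual channel applies $T'$ with probability $1/8$, independently of the output, and otherwise moves to null. Thus $\psi_t\le\Xi_t/4$. Summing the definition of $\Xi_t$ gives
$$\sum_t\Xi_t\le4+\tfrac14\sum_t\Xi_t+4\sum_t\mu_t,$$
and therefore
$$\sum_t\Xi_t\le6\Big(1+\sum_t\mu_t\Big).$$

By (17), the last terms of (16) sum to at most $24\eta(1+\sum_t\mu_t)$. Since $24\eta<1/16$, substitution in (15) proves the lemma. ∎
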